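\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Erw}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Rp}{R^{\oplus}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cd}[1]{\textup{\textsf{(#1)}}}

\title{Sharp tail asymptotics for Markov-modulated\\ generalized Ornstein--Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

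\begin{document}
\maketitle

\begin{abstract}
We study the stationary tails of Markov-modulated generalized Ornstein--Uhlenbeck processes with finitely many regimes. Under Cram\'er's condition we give necessary and sufficient conditions for a Pareto tail, for the positivity of each one-sided tail constant, and for regular variation. When the additive jumps are too heavy for a Pareto tail, we determine the asymptotics without any regularity assumption on their law. Without Cram\'er's condition we show that the tail still has the order of the tail of the largest discounted shock. These results sharpen, and in the case of dependent jumps correct, a recent theorem of Alsmeyer and Behme. They follow from an inequality that compares a perpetuity with its largest term, combined with Goldie's implicit renewal theory.
\end{abstract}

\section{Introduction}

Consider the Langevin-type equation
\begin{equation}\label{SDE}
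\dd V_t=V_{t-}\,\dd U_t+\dd L_t,\qquad t\ge0,
\end{equation}
with $\Delta U>-1$. If $(U,L)$ is a L\'evy process, the solution is a generalized Ornstein--Uhlenbeck process, a standard model for interest rates, volatility and the invested capital of an insurer. If $(U,L)$ is the additive part of a Markov-additive process (\textsf{MAP}) with a finite background chain $J$, one obtains the \emph{Markov-modulated generalized Ornstein--Uhlenbeck} (\textsf{MMGOU}) process of Behme and Sideris \cite{BS}. In both models the frequency of extreme events is governed by the tail of the stationary law.

Discretizing \eqref{SDE} leads to the recursion
\begin{equation}\label{rec}
R_n=A_nR_{n-1}+B_n,
\end{equation}
whose stationary solution is a perpetuity. For i.i.d.\ coefficients with $\Erw A^\kappa=1$, $\Erw A^\kappa\log A<\infty$, $\Erw|B|^\kappa<\infty$ and nonlattice $\log A$, Kesten \cite{Kesten} and Goldie \cite{Goldie} proved that $x^\kappa\Prob[R>x]$ converges. Under these assumptions the limit is positive exactly when $R$ is unbounded above \cite{GL,BD}. Outside them, tail asymptotics are known for coefficients with sufficiently regular tails \cite{Gri75,Grey,Dy,Kevei}. Closest to the present work are the papers \cite{DK18,DK20} by Damek and Ko\l odziejek, who allow $\Erw|B|^\kappa=\infty$ when $\Prob[B>x]$ is regularly varying with index $-\kappa$. Markov-dependent coefficients are treated in \cite{Sap,Roi,Ghosh}. In continuous time, Pareto tails were obtained in \cite{LM,Behme} for L\'evy noise and in \cite{SY} for switching diffusions.

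For \textsf{MMGOU} processes with jumps, the strongest result known to us is Theorem 2.1 of Alsmeyer and Behme \cite{AB}. In the $(\zeta,\eta)$-parametrization recalled below, it assumes Cram\'er's condition with exponent $\kappa$, a finite derivative at $\kappa$, a moment of order $\kappa\vee1$ for $\eta$, and exponential moments of order $(\kappa\vee1)+\eps$ for $\zeta$. It asserts that both tails of the stationary law, multiplied by $x^\kappa$, have finite limits with a positive sum.

We improve this theorem in three directions.
\begin{itemize}[leftmargin=.6cm,itemsep=2pt]
\item \emph{Sharp hypotheses.} No moment of order above $\kappa$ is needed. For the right tail, a $\kappa$-th moment of the positive jumps of $L$ suffices, and we decide exactly when the limit is positive. If the derivative at $\kappa$ is finite, $\Erw|L_1|^\kappa<\infty$ is necessary and sufficient for $|V|$ to have a Pareto tail of index $\kappa$.
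\item \emph{Heavier noise.} If that moment is infinite, we find the tail for arbitrary jump laws with a logarithmic moment. We also characterize when it is regularly varying with index $-\kappa$.
\item \emph{No Cram\'er condition.} We identify the order of the tail without assuming any power moment.
\end{itemize}
To our knowledge the last two results, and the positivity criterion under a one-sided moment condition, are new even for \eqref{rec} with i.i.d.\ coefficients.

The main tool is Theorem \ref{thm:D1}, which compares the tail of a perpetuity with the tail of its largest term. The \emph{moments} of these two variables were compared in \cite{AIR,AI}, and the tail of the largest term was studied in \cite{AG,DK18}. Our proof is a good-$\lambda$ argument in the spirit of Burkholder and Gundy. For the Pareto limit we use Goldie's telescoping identity with smooth test functions, as in \cite{DK20}.

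\section{Main results}\label{sec:main}

\emph{Setup.} Let $(J,(\zeta,\eta))$ be a bivariate \textsf{MAP} \cite[Ch.~XI]{Asm}. The chain $J$ is irreducible on a finite set $\cS$, possibly a singleton, with intensities $q_{ij}$ and stationary law $\pi$. While $J=j$, the additive part moves as a L\'evy process $(\zeta^{(j)},\eta^{(j)})$. A switch from $i$ to $j$ triggers an independent bivariate jump whose law depends only on $(i,j)$. We take $J$ stationary, extend the process to $t\in\R$ with $\zeta_0=\eta_0=0$, and write $\Prob_i=\Prob[\,\cdot\mid J_0=i]$. The \textsf{MMGOU} process
\[
V_t=\e^{-\zeta_t}\Big(V_0+\int_{(0,t]}\e^{\zeta_{s-}}\,\dd\eta_s\Big)
\]
solves \eqref{SDE}, where $U$ is the stochastic logarithm of $\e^{-\zeta}$ and $L=\eta+[U,\eta]$. As usual, $V_0$ is conditionally independent of the future noise given $J_0$.

At a jump time, $V_t=aV_{t-}+b$ with
\[
a=\e^{-\Delta\zeta_t},\qquad b=\Delta L_t=\e^{-\Delta\zeta_t}\Delta\eta_t .
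\]
Let $\nu_{ij}(\dd a,\dd b)$ be the intensity of jumps that lead from regime $i$ to regime $j$. Thus $\nu_{jj}$ is an image of the L\'evy measure of regime $j$, and $\nu_{ij}$ has mass $q_{ij}$ for $i\ne j$. The stationary intensities of large shocks are the finite measures
\[
\nu_j:=\1_{\{|b|>1\}}\sum_i\pi_i\nu_{ij},\qquad \nu:=\sum_j\nu_j .
\]
Define the matrix $\sQ(w)$ by $\sQ_{jj}(w)=q_{jj}+\log\Erw\e^{-w\zeta^{(j)}_1}$ and $\sQ_{ij}(w)=\int a^w\,\dd\nu_{ij}$ for $i\ne j$. Then $\Erw_i[\e^{-w\zeta_t};J_t=j]=(\e^{t\sQ(w)})_{ij}$. Further put
\begin{gather*}
g_{ji}(y):=\int_0^\infty\Prob_j[y\e^{-\zeta_t}>1,\,J_t=i]\,\dd t,\qquad
G(x):=\int_0^\infty\Prob[\e^{-\zeta_t}>x]\,\dd t,\\
N_i^{\pm}(x):=\sum_j\int g_{ji}(\pm b/x)\,\dd\nu_j,\qquad N_i:=N_i^++N_i^-,\qquad N:=\sum_iN_i .
\end{gather*}
So $N(x)$ is the expected number of past large shocks whose present value exceeds $x$ in modulus.

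For $z\in\R^{\cS}$ let
\[
L^z_t:=L_t+\int_{(0,t]}z_{J_{s-}}\dd U_s-z_{J_t}+z_{J_0}.
\]
We call $z$ an \emph{upper barrier} if $L^z$ is a.s.\ nonincreasing. Explicitly, $-(L^{(j)}+z_jU^{(j)})$ is a subordinator (possibly zero) for each $j$, and $az_i+b\le z_j$ holds $\nu_{ij}$-a.e.\ for $i\ne j$. For one regime, conditions of this type appear in \cite{BaSl}. The model is \emph{degenerate} if $L^z\equiv0$ for some $z$.

Throughout, $c$ and $C$ denote positive constants that may change from line to line. We write $f\asymp h$ if $ch\le f\le Ch$ on $[1,\infty)$. For nonincreasing positive functions, $f\simeq h$ means that for every $\eps\in(0,1)$ and all large $x$,
\[
(1-\eps)\,h((1+\eps)x)\le f(x)\le(1+\eps)\,h((1-\eps)x).
\]
This relation is symmetric, and it reduces to $f\sim h$ if either function is regularly varying.

\begin{Theorem}\label{thm:1}
Assume
\begin{itemize}[leftmargin=1.3cm,itemsep=2pt]
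\item[\cd{C1}] $\int\log|b|\,\dd\nu<\infty$.
\item[\cd{C2}] For some $\kappa>0$, the matrix $\sQ(\kappa)$ is finite and has dominant eigenvalue $0$. Moreover, there are no $d>0$ and $(s_j)\in\R^\cS$ such that $\zeta_t\in s_{J_t}-s_{J_0}+d\Z$ a.s.\ for all $t\ge0$.
\end{itemize}
Then $(J,V)$ has a unique stationary law, which we give to $(J_0,V_0)$. Let $u,v$ be positive left and right null vectors of $\sQ(\kappa)$, and let $\mu:=u^\top\sQ'(\kappa-)v\in(0,\infty]$. Consider the conditions
\begin{itemize}[leftmargin=1.3cm,itemsep=2pt]
\item[\cd{M}] $\int(b^+)^\kappa\,\dd\nu<\infty$,
\item[\cd{L}] $\mu<\infty$ and $\int a^\kappa\log^+(b^-)\,\dd\nu<\infty$.
\end{itemize}
\textup{(a)} If \cd{M} holds, there is $K^+\in[0,\infty)$ such that
\[
\lim_{x\to\infty}x^\kappa\,\Prob_i[V_0>x]=K^+u_i/\pi_i\qquad\text{for all }i\in\cS .
\]
Moreover, $K^+>0$ if and only if \cd{L} holds and there is no upper barrier.

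\smallskip\noindent
\textup{(b)} If \cd{M} fails and \cd{L} holds, then for all $i\in\cS$,
\[
x^\kappa\,\Prob_i[V_0>x]\to\infty\qquad\text{and}\qquad \Prob[V_0>x,\,J_0=i]\simeq N_i^+(x).
\]
\end{Theorem}

The left tail is covered by replacing $L$ with $-L$. Note that $\mu<\infty$ if and only if $\int_{\{a>\e\}}a^\kappa\log a\,\dd\nu_{ij}<\infty$ for all $i,j$. In that case \cd{L} holds as soon as $\int(b^-)^\eps\,\dd\nu<\infty$ for some $\eps>0$, because $a^\kappa\log(|b|^\eps/a^\kappa)\le|b|^\eps$.

The second theorem replaces \cd{C2} by the weaker requirement that the system contracts on average but can also expand.

\begin{Theorem}\label{thm:2}
Assume \cd{C1} and
\begin{itemize}[leftmargin=1.3cm]
\item[\cd{C3}] $0<\Erw\zeta_1\le\infty$, and $\Prob_j[\zeta_t<0,\,J_t=j]>0$ for some $j\in\cS$ and $t>0$.
\end{itemize}
Then $(J,V)$ has a unique stationary law, and the following hold for all $i\in\cS$.

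\smallskip\noindent
\textup{(a)} If the model is nondegenerate, then
\[
\Prob_i[|V_0|>x]\asymp\Prob\Big[\sup_{t\le0}\e^{\zeta_t}(1\vee|\Delta L_t|)>x\Big].
\]
\textup{(b)} If $N$ is finite and $G(x)=o(N(x))$, then $\Prob[|V_0|>x,\,J_0=i]\simeq N_i(x)$.
\end{Theorem}

\begin{Cor}\label{cor}
Assume \cd{C1}, \cd{C2} and nondegeneracy, and let $i\in\cS$.

\smallskip\noindent
\textup{(a)} If $\mu<\infty$, then $x^\kappa\Prob_i[|V_0|>x]$ has a limit in $(0,\infty]$. The limit is finite if and only if $\int|b|^\kappa\dd\nu<\infty$, that is, $\Erw|L_1|^\kappa<\infty$. If also $\Erw\zeta_1<\infty$, then
\[
\Prob_i[|V_0|>x]\asymp x^{-\kappa}+\int\log\big(1+|b/x|^\kappa\big)\,\dd\nu .
\]
\textup{(b)} If $\mu=\infty$, then $x^\kappa\Prob_i[|V_0|>x]$ has a limit in $(0,\infty)$ if and only if $x^\kappa N_i(x)$ has one. This is impossible if $\int|b|^\kappa\dd\nu<\infty$.

\smallskip\noindent
\textup{(c)} Suppose that \cd{M} fails and \cd{L} holds. Put $H_j(x):=\int_{\{0<b\le x\}}b^\kappa\,\dd\nu_j$ and $H:=\sum_jH_j$. Then $\Prob_i[V_0>x]$ is regularly varying with index $-\kappa$ if and only if $H$ is slowly varying. In that case
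\[
\Prob_i[V_0>x]\sim\frac{u_i}{\kappa\mu\pi_i}\,x^{-\kappa}\sum_jv_jH_j(x).
\]
If $\mu<\infty=\int|b|^\kappa\dd\nu$, the same is true with $|V_0|$ and $|b|$ in place of $V_0$ and $b$.
\end{Cor}

\begin{Rem}\label{rem:compare}
The matrix $\Upsilon_\zeta(w)$ of \cite{AB} has off-diagonal entries $-\sQ_{ij}(w)/\sQ_{ii}(w)$. Hence their \cd{A1} is the eigenvalue condition in \cd{C2}, and their \cd{A2} says that $\mu<\infty$. Their hypotheses also imply \cd{C1} and our nonlattice condition. By Corollary \ref{cor}(a), their conclusion therefore holds exactly when $\Erw|L_1|^\kappa<\infty$. Their condition \cd{A4} can be dropped, and \cd{A3} should be replaced by this moment condition. If $\zeta$ and $\eta$ are independent given $J$, it amounts to $\Erw|\eta_1|^\kappa<\infty$.

Our weights $u_i/\pi_i$ differ from the weights $1/v_i$ given in \cite[Rem.~2.2]{AB}. For reversible $J$ without switching jumps, for instance, they are proportional to $v_i$.
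\end{Rem}

\begin{Rem}\label{rem:ex}
Let $\cS=\{1,2\}$, $q_{12}=q_{21}=1$ and $\zeta^{(j)}_t=t/2$. At each switch let $a=\Lambda$, where $\Prob[\Lambda>y]=y^{-3}$ for $y\ge1$. The dominant eigenvalue of $\sQ(w)$ is $3/(3-w)-1-w/2$. So $\kappa=1$, and $\mu=1/4$ for $u=\pi$, $v=(1,1)^\top$.

(i) Let $\eta^{(j)}=0$ and $\Delta\eta=\Lambda^2$ at each switch. All hypotheses of \cite[Thm.~2.1]{AB} are satisfied. However, $b=\Lambda^3$ and $H(x)=\log x$, so $\Prob_i[V_0>x]\sim4x^{-1}\log x$. Thus that theorem needs a joint moment condition when the jumps of $\zeta$ and $\eta$ are dependent.

(ii) Let the $\eta^{(j)}$ be Brownian motions and $b=-\exp(\Lambda^2)$ at each switch. Then \cd{C1} and \cd{M} hold and there is no barrier, but \cd{L} fails. So $x\,\Prob_i[V_0>x]\to0$ although $V_0$ is unbounded above. The criterion of \cite{GL} thus does not survive the removal of the two-sided moment condition.
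\end{Rem}

\begin{Rem}
Suppose $\zeta^{(i)}$ is neither compound Poisson nor zero. Then its potential measures have no atoms \cite[Prop.~I.15]{Bertoin}, so $g_{ji}$ is continuous. If $\mu<\infty$, then \eqref{gcont} below and $g_{ji}(\infty)=\infty$ show that $s\mapsto\log g_{ji}(\e^s)$ is uniformly continuous. In this case $\simeq$ can be replaced by $\sim$ in Theorem \ref{thm:1}(b).

We do not determine the one-sided tail when \cd{M} and \cd{L} both fail. As in \cite[Thm.~2.1]{AB}, we keep $\cS$ finite and $\Delta U>-1$.
\end{Rem}

\section{Two tail theorems in finite Markovian environment}\label{sec:discrete}

Both theorems will be reduced to statements about \eqref{rec}. In Sections \ref{sec:discrete}--\ref{sec:pfD2} we reuse the symbols $\cS,\pi,u,v,\mu,g,G,N$ for the discrete analogues of the objects above.

\smallskip
\emph{Setup.} Let $(\xi_n)_{n\in\Z}$ be a stationary irreducible, possibly periodic, Markov chain on a finite set $\cS$ with marginal law $\pi$. Given the chain, the pairs $(A_n,B_n)\in(0,\infty)\times\R$ are independent, with laws depending only on $(\xi_{n-1},\xi_n)$. Write $\Prob_i=\Prob[\,\cdot\mid\xi_0=i]$. Put $\Pi_0=1$, $\Pi_n=A_1\cdots A_n$ and $\Pi_{-n}=A_0\cdots A_{-n+1}$. With $X_n:=\Pi_{-n}B_{-n}$ for $n\ge0$, define
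\[
R:=\sum_{n\ge0}X_n,\quad \Rb:=\sum_{n\ge0}|X_n|,\quad \Rp:=\sum_{n\ge0}X_n^+,\quad Z:=\sup_{n\ge0}|X_n|,\quad W:=\sup_{n\ge0}\Pi_{-n}.
\]
If $Y$ is one of these variables, $Y_m$ denotes the same functional of the sequence shifted by $m$. Let $F$, $\Psi$ and $\omega$ be the tail functions of $\Rb$, $Z$ and $W$ under $\Prob$. We assume
\begin{itemize}[leftmargin=1.3cm,itemsep=2pt]
\item[\cd{D1}] $-\infty\le\Erw\log A_0<0$ and $\Erw\log^+|B_0|<\infty$,
\item[\cd{D2}] $\omega(x)>0$ for all $x$.
\end{itemize}
Under \cd{D1} we have $\Pi_{-n}\to0$ and $\Rb<\infty$ a.s., and $(R_n)$ is the stationary solution of \eqref{rec}; see \cite{Brandt}. Set
\begin{gather*}
g_{ji}(y):=\sum_{n\ge0}\Prob_j[y\Pi_n>1,\,\xi_n=i],\qquad G(x):=\sum_{n\ge0}\Prob[\Pi_{-n}>x],\\
N_i^\pm(x):=\sum_{n\ge0}\Prob[\pm X_n>x,\,\xi_0=i]=\Erw\,g_{\xi_0i}(\pm B_0/x),
\end{gather*}
and again $N_i=N_i^++N_i^-$ and $N=\sum_iN_i$.

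\begin{Theorem}\label{thm:D1}
Assume \cd{D1} and \cd{D2}.

\smallskip\noindent
\textup{(a)} $\Prob[\Rb>x]\le C\,\Prob[Z>x]$ for all $x>0$. Moreover, for every $\gamma>0$ there is $C_\gamma$ such that
\begin{equation}\label{onebig}
\Prob[\Rb-Z>x]\le\gamma\,\Prob[Z>x]+C_\gamma\,\Prob[W>x]\qquad\text{for all }x>0 .
\end{equation}
\textup{(b)} If $R$ is not a.s.\ constant under some $\Prob_j$, then $\Prob_i[|R|>x]\asymp\Prob[Z>x]$ for all $i$.

\smallskip\noindent
\textup{(c)} If $N$ is finite and $G(x)=o(N(x))$, then $\Prob[|R|>x,\,\xi_0=i]\simeq N_i(x)$ for all $i$.
\end{Theorem}

\begin{Theorem}\label{thm:D2}
Assume $\Erw\log^+|B_0|<\infty$ and
\begin{itemize}[leftmargin=1.3cm]
\item[\cd{D3}] For some $\kappa>0$, the matrix $(\Erw_i[A_1^\kappa;\xi_1=j])_{i,j}$ is finite and has dominant eigenvalue $1$. There are no $d>0$ and $(s_j)$ with $\log A_1\in s_{\xi_1}-s_{\xi_0}+d\Z$ a.s.
\end{itemize}
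Let $u,v$ be positive left and right eigenvectors for the eigenvalue $1$, and put $\mu:=\sum_iu_i\Erw_i[v_{\xi_1}A_1^\kappa\log A_1]$. Consider the conditions
\[
\cd{M$'$}\ \ \Erw(B_0^+)^\kappa<\infty,\qquad\qquad \cd{L$'$}\ \ \mu<\infty\ \text{ and }\ \Erw[A_0^\kappa\log^+(B_0^-)]<\infty .
\]
\textup{(a)} If \cd{M$'$} holds, then $x^\kappa\Prob[R>x,\xi_0=i]\to K^+u_i$ for all $i$. Here $K^+=0$ if $\mu=\infty$, and otherwise
\begin{equation}\label{K}
K^+=\frac{1}{\kappa\mu}\,\Erw\Big[v_{\xi_1}\Big((R_1^+)^\kappa-((A_1R_0)^+)^\kappa\Big)\Big]<\infty .
\end{equation}
Moreover, $K^+>0$ if and only if \cd{L$'$} holds and $R$ is unbounded above.

\smallskip\noindent
\textup{(b)} If \cd{M$'$} fails and \cd{L$'$} holds, then $\Prob[R>x,\xi_0=i]\simeq N_i^+(x)$ and $x^\kappa N_i^+(x)\to\infty$ for all $i$.
\end{Theorem}

\begin{Rem}
The proof of Corollary \ref{cor}(c) applies unchanged to $R$, with $H_j(x)=\Erw[B_0^\kappa;0<B_0\le x,\xi_0=j]$. For $|\cS|=1$ and $A>0$ this contains \cite[Thm.~1.1]{DK20}. It removes the joint moment assumption made there, and it replaces regular variation of the tail of $B$ by a necessary and sufficient condition.
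\end{Rem}

\section{Prerequisites}

\subsection{Stopping the backward products}

Let $\cG_n$ be generated by $\xi_0,\dots,\xi_{-n}$ and $(A_k,B_k)$, $-n<k\le0$. Then $\Pi_{-n}$ and $X_0,\dots,X_{n-1}$ are $\cG_n$-measurable. If $\tau$ is a $(\cG_n)$-stopping time, then given $\cG_\tau$, on $\{\tau<\infty\}$, the variable $Y_{-\tau}$ has the law of $Y$ under $\Prob_{\xi_{-\tau}}$. We use this fact, and the bound $\Prob_j\le\Prob/\pi_j$, without further mention.

\begin{Lemma}\label{lem:super}
Assume \cd{D1} and \cd{D2}. Let $T$ be the tail function of $W$, $Z$, $\Rb$ or $\Rp$, or let $T$ be $G$ or $N$. Let $T^{(i)}$ be the same function computed under $\Prob_i$. Then for all $i,j\in\cS$ and $s,x>0$,
\begin{equation}\label{super}
cT(x)\le T^{(i)}(x)\le CT(x),\qquad \omega(s)T(x)\le CT(sx),\qquad \Erw\,T(x/A_0)\le CT(x),
\end{equation}
and $cG(x)\le g_{ji}(1/x)\le CG(x)$.
\end{Lemma}

In particular, for each $\lambda>1$ we have $T(x/\lambda)\le C_\lambda T(x)$ for all $x>0$. We call this property \emph{doubling}.

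\begin{proof}
In each case $T(x)$ is the expectation of an indicator or a counting variable, and this variable can only decrease if the first $n$ terms are discarded. Hence, for every stopping time $\tau$,
\begin{equation}\label{stop}
T^{(i)}(x)\ge\Erw_i\big[T^{(\xi_{-\tau})}(x/\Pi_{-\tau});\,\tau<\infty\big].
\end{equation}
By \cd{D2}, $W$ is unbounded under some $\Prob_k$. By irreducibility there is $\delta>0$ such that any state leads to any other with a multiplier at least $\delta$, with positive probability. Moving from $i$ to $k$, then gaining a factor above $\delta^{-2}$, and then moving to $j$ shows that
\begin{equation}\label{reach}
\Prob_i[\Pi_{-n}>1\text{ and }\xi_{-n}=j\text{ for some }n]\ge c_0>0\qquad\text{for all }i,j.
\end{equation}
Taking for $\tau$ the first such $n$ in \eqref{stop} gives $T^{(i)}\ge c_0T^{(j)}$, and so the first claim. The second follows with $\tau=\inf\{n:\Pi_{-n}>s\}$, and the third with $\tau=1$.

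By stationarity, $\pi_jg_{ji}(1/x)=\pi_i\sum_n\Prob_i[\Pi_{-n}>x,\xi_{-n}=j]$. The argument just given shows that changing $i$ alters this quantity by a bounded factor at most. The same argument in forward time, where \eqref{reach} holds by stationarity, deals with $j$. Finally, $G(x)=\sum_{i,j}\pi_jg_{ji}(1/x)$.
\end{proof}

\subsection{A summation inequality}

For $h:(0,\infty)\to[0,\infty)$ put $\|h\|:=\sum_{l\in\Z}\sup\{h(s):\e^l<s\le\e^{l+1}\}$.

\begin{Lemma}\label{lem:sum}
Assume \cd{D1} and \cd{D2}. Then
\begin{equation}\label{occ}
\sum_{n\ge0}\Prob[s<\Pi_{-n}\le\e s]\le C\omega(s)\qquad\text{for all }s>0.
\end{equation}
Let $Y\in\{W,\Rb,\Rp\}$ have tail function $T$. For all measurable $h\ge0$ and all $x>0$,
\begin{equation}\label{sum}
\sum_{n\ge0}\Erw\big[h(\Pi_{-n},B_{-n});\,\Pi_{-n-1}Y_{-n-1}>x\big]\le C\,\Erw\big[\|h(\cdot,B_0)\|\,T(x/A_0)\big],
\end{equation}
where $C$ does not depend on $h$ or $x$.
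\end{Lemma}

\begin{proof}
Choose $m$ with $\Prob_j[\sup_{n\ge m}\Pi_{-n}<1/\e]\ge1/2$ for all $j$. After each visit to $(s,\e s]$, with conditional probability at least $1/2$ there is no visit $m$ or more steps later. So the expected number of visits is at most $2m$ times the probability of a first visit. This proves \eqref{occ}.

Conditioning on $\cG_{n+1}$ and then on $\cG_n$ bounds the left side of \eqref{sum} by
\[
C\int\sum_{n\ge0}\Erw\Big[h(\Pi_{-n},b)\,T\Big(\frac{x}{a\Pi_{-n}}\Big)\Big]\,\Prob[A_0\in\dd a,B_0\in\dd b].
\]
Split the inner sum according to $\Pi_{-n}\in(\e^l,\e^{l+1}]$ and apply \eqref{occ}. By \eqref{super} and doubling, $\omega(\e^l)\,T(x/(a\e^{l+1}))\le CT(x/a)$ uniformly in $l$. This gives \eqref{sum}.
\end{proof}

\subsection{Measure change and renewal theory}

\begin{Lemma}\label{lem:ren}
Under the assumptions of Theorem \ref{thm:D2}, conditions \cd{D1} and \cd{D2} hold and $\mu\in(0,\infty]$. For all $i,j\in\cS$ and $y>0$,
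\begin{equation}\label{g}
g_{ji}(y)\le Cy^\kappa,\qquad g_{ji}(\e y)-g_{ji}(y)\le C,\qquad \lim_{y\downarrow0}\frac{g_{ji}(y)}{y^\kappa}=\frac{v_ju_i}{\kappa\mu},
\end{equation}
where $1/\infty=0$. If $\mu<\infty$, then $\omega(x)\asymp x^{-\kappa}$.
\end{Lemma}

\begin{proof}
The variable $D=A_1^\kappa v_{\xi_1}/v_{\xi_0}$ has mean one under each $\Prob_i$, and it is not a.s.\ equal to one. Let $\widetilde\Prob_j$ have density $\Pi_n^\kappa v_{\xi_n}/v_j$ with respect to $\Prob_j$ on the first $n$ steps. Under $\widetilde\Prob_j$ the chain is irreducible with invariant measure $(u_iv_i)$. Jensen's inequality gives
\[
\kappa\,\Erw\log A_1=\Erw\log D<0,\qquad \kappa\mu=\sum_iu_iv_i\,\Erw_i[D\log D]>0.
\]

Under $\widetilde\Prob_j$, the values of $\log\Pi_n$ at the successive visits to $i$ form a delayed random walk with mean step $\mu/(u_iv_i)$. It tends to $+\infty$, which yields \cd{D2}.

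This walk is nonarithmetic. Indeed, suppose that its steps lie in $d\Z$, and start the chain in $i$. On $\{\xi_n=k\}$, the sum of $\log\Pi_n$ and the independent increment up to the next visit to $i$ lies in $d\Z$. So $\log\Pi_n$ is congruent modulo $d$ to a constant $s_k$ that does not depend on $n$. This contradicts \cd{D3}.

By the renewal theorem on the line \cite[Sect.~XI.9]{Feller}, the measure $\mathbb U_{ji}=\sum_n\widetilde\Prob_j[\log\Pi_n\in\cdot\,,\xi_n=i]$ is uniformly bounded on unit intervals, and $\mathbb U_{ji}(t+I)\to u_iv_i|I|/\mu$ as $t\to\infty$ for bounded intervals $I$. Since
\[
g_{ji}(y)=\frac{v_j}{v_i}\int_{(-\log y,\infty)}\e^{-\kappa s}\,\mathbb U_{ji}(\dd s),
\]
the first and third claims in \eqref{g} follow. The second follows from \eqref{occ}. Finally, \eqref{occ} gives $c(G(x)-G(\e x))\le\omega(x)\le G(x)$, and $x^\kappa G(x)$ has a positive finite limit if $\mu<\infty$.
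\end{proof}

\section{Proof of Theorem \ref{thm:D1}}

\textsc{Step 1. The small terms.} For $\delta\in(0,1/4]$ and $x>0$ put $\Sigma:=\sum_n|X_n|\1_{\{|X_n|\le\delta x\}}$. We claim that
\begin{equation}\label{small}
\Prob[\Sigma>x]\le C\delta F(x),
\end{equation}
with $C$ independent of $\delta$ and $x$.

Let $n^*$ be the first $n$ for which $\sum_{k>n}|X_k|=\Pi_{-n-1}\Rb_{-n-1}$ is at most $x/4$. The indices $n\ge n^*$ contribute at most $\delta x+x/4\le x/2$ to $\Sigma$. So on $\{\Sigma>x\}$ the indices $n<n^*$ contribute more than $x/2$, and
\[
\frac x2\,\Prob[\Sigma>x]\le\sum_{n\ge0}\Erw\big[|X_n|;\,|X_n|\le\delta x,\ \Pi_{-n-1}\Rb_{-n-1}>x/4\big].
\]
The function $h(s,b)=s|b|\1_{\{s|b|\le\delta x\}}$ satisfies $\|h(\cdot,b)\|\le C\delta x$ for all $b$. By \eqref{sum}, \eqref{super} and doubling, the right side is at most $C\delta x\,\Erw F(x/(4A_0))\le C\delta xF(x)$. This proves \eqref{small}.

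\smallskip
\textsc{Step 2. Part (a).} Since $\Rb=\Sigma$ on $\{Z\le\delta x\}$, we have $F(x)\le\Psi(\delta x)+C\delta F(x)$. Fixing $\delta$ with $C\delta\le1/2$ and using doubling gives $F\le C\Psi$.

Now let $\delta$ be arbitrary and let $\tau$ be the first $n\ge1$ with $|X_{n-1}|>\delta x$. Then
\[
\Rb-Z\le\Sigma+\Pi_{-\tau}\Rb_{-\tau}\1_{\{\tau<\infty\}}.
\]
For $M\ge1$, the last term exceeds $x$ only if $W>x/M$, or if $\tau<\infty$ and $\Rb_{-\tau}>M$. Therefore
\[
\Prob[\Rb-Z>2x]\le C\delta\Psi(x)+C\Psi(\delta x)F(M)+\omega(x/M).
\]
Choose first $\delta$ small and then $M$ large. Doubling yields \eqref{onebig}.

\smallskip
\textsc{Step 3. Part (b).} The upper bound follows from (a). For the lower bound we first use a symmetrization argument going back to Grincevi\v cius \cite{Gri80}. Choose $r\in\R$ and $\delta,p>0$ with $\Prob_j[R>r+\delta]\ge p$ and $\Prob_j[R<r-\delta]\ge p$. Let $\tau$ be the first $n$ with $\Pi_{-n}>x/\delta$ and $\xi_{-n}=j$. By \eqref{reach}, \eqref{super} and doubling, $\Prob_i[\tau<\infty]\ge c\,\omega(x)$. On $\{\tau<\infty\}$,
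\[
R=\Big(\sum_{n<\tau}X_n+r\Pi_{-\tau}\Big)+\Pi_{-\tau}(R_{-\tau}-r).
\]
The first summand is $\cG_\tau$-measurable. With conditional probability at least $p$, the second has the same sign as the first and modulus above $x$. Hence $\Prob_i[|R|>x]\ge c\,\omega(x)$.

Next, $\big||R|-Z\big|\le\Rb-Z$. Together with \eqref{onebig} this gives
\[
c\Psi(x)\le\Prob_i[Z>2x]\le\Prob_i[|R|>x]+\pi_i^{-1}\big(\gamma\Psi(x)+C_\gamma\omega(x)\big).
\]
Taking $\gamma$ small proves (b).

\smallskip
\textsc{Step 4. Part (c).} Let $\mathcal N=\#\{n:|X_n|>x\}$. Then $(\mathcal N-1)^+$ counts the $n$ with $|X_n|>x$ and $\Pi_{-n-1}Z_{-n-1}>x$. Distinguishing whether or not $Z_{-n-1}>M$, we get
\[
0\le N_i(x)-\Prob[Z>x,\xi_0=i]\le\Erw(\mathcal N-1)^+\le C\Psi(M)N(x)+G(x/M).
\]
Since $G$ is doubling and $M$ is arbitrary, the difference is $o(N(x))$. Also $\Psi\le N$ and $\omega\le G$, so \eqref{onebig} shows that $\Prob[\Rb-Z>\eps x]=o(N(x))$ for every $\eps>0$. By Lemma \ref{lem:super}, $N$ is doubling and $N_i\asymp N$. Now (c) follows from $\big||R|-Z\big|\le\Rb-Z$. \qed

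\section{Proof of Theorem \ref{thm:D2}}\label{sec:pfD2}

\subsection*{Existence of the limit}

Assume \cd{M$'$} and put $\Delta:=(R_1^+)^\kappa-((A_1R_0)^+)^\kappa$. We first show that $\Erw\Delta^+<\infty$. For $\kappa\le1$ we have $\Delta^+\le(B_1^+)^\kappa$. For $\kappa>1$,
\[
\Delta^+\le C(B_1^+)^\kappa+CB_1^+A_1^{\kappa-1}(R_0^+)^{\kappa-1}.
\]
Theorem \ref{thm:D1}(a), applied to $(A_n,B_n^+)$, and \eqref{g} give $\Prob[\Rp>x]\le C\sum_iN_i^+(x)\le Cx^{-\kappa}$. Hence $\Erw(R_0^+)^{\kappa-1}<\infty$. The claim follows from H\"older's inequality and the conditional independence of $R_0$ and $(A_1,B_1)$ given $\xi_0$.

Fix $i\in\cS$ and $0<\alpha<\beta$. Let $f$ be a nondecreasing $C^1$ function that equals $0$ on $(-\infty,\alpha]$ and $1$ on $[\beta,\infty)$. Define
\[
\Phi_j(r):=\sum_{n\ge0}\Erw_j[f(\Pi_nr);\,\xi_n=i]=\int_\alpha^\beta f'(t)\,g_{ji}(r/t)\,\dd t .
\]
This function vanishes on $(-\infty,0]$. By Tonelli's theorem and \eqref{g}, it is absolutely continuous with
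\[
0\le\Phi_j'(r)\le\frac Cr\big(g_{ji}(r/\alpha)-g_{ji}(r/\beta)\big)\le\frac{C(1\wedge r^\kappa)}r,\qquad r>0 .
\]
Consequently, for all real $r,r'$,
\begin{equation}\label{lip}
|\Phi_j(r)-\Phi_j(r')|\le C\min\big\{|(r^+)^\kappa-(r'^+)^\kappa|,\ 1+\log(1+|r-r'|)\big\}.
\end{equation}
Let $\Phi_j^m$ be the part of the series with $n<m$. Stationarity and the Markov property give the telescoping identity
\[
\Erw\big[\Phi^m_{\xi_1}(R_1/x)-\Phi^m_{\xi_1}(A_1R_0/x)\big]=\Erw[f(R_0/x);\xi_0=i]-\Erw[f(\Pi_mR_0/x);\xi_m=i].
\]
All terms of the series are nondecreasing in $r$, so $\Phi_j^m$ also satisfies \eqref{lip}. Since $\Erw\log^+|B_1|<\infty$ and $\Pi_m\to0$, we may let $m\to\infty$ and obtain
\[
x^\kappa\,\Erw[f(R/x);\xi_0=i]=\Erw D_x,\qquad D_x:=x^\kappa\big(\Phi_{\xi_1}(R_1/x)-\Phi_{\xi_1}(A_1R_0/x)\big).
\]
By monotonicity and \eqref{lip}, $D_x^\pm\le C\Delta^\pm$. By \eqref{g}, as $x\to\infty$,
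\[
D_x\to\frac{c_fu_i}{\kappa\mu}\,v_{\xi_1}\Delta,\qquad\text{where } c_f:=\int f'(t)t^{-\kappa}\dd t\in[\beta^{-\kappa},\alpha^{-\kappa}].
\]

If $\mu=\infty$, then $0\le\Erw D_x\le\Erw D_x^+\to0$. If $\mu<\infty$, we use $\Erw D_x\ge0$ to get $\Erw D_x^-\le\Erw D_x^+\le C\Erw\Delta^+$. Fatou's lemma then shows that
\begin{equation}\label{Dminus}
\Erw\Delta^-<\infty ,
\end{equation}
although $B^-$ need not have any power moment. Dominated convergence gives $\Erw D_x\to c_fu_iK^+$ with $K^+$ from \eqref{K}. Taking $(\alpha,\beta)=(1-\eps,1)$ and $(1,1+\eps)$ and letting $\eps\downarrow0$ proves the limit relation in (a).

\subsection*{Positivity of $K^+$}

Suppose $K^+>0$. Then $\mu<\infty$ and $R$ is unbounded above. Integration by parts gives $\Erw_j[R^\kappa;0<R\le t]\ge c\log^+t-C$ for all $j$ and $t\ge0$. On $\{0<A_1R_0\le B_1^-\}$ we have $\Delta^-=(A_1R_0)^\kappa$. So \eqref{Dminus} implies $\Erw[A_1^\kappa\log^+(B_1^-/A_1)]<\infty$. Together with $\mu<\infty$ this is \cd{L$'$}.

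The converse and part (b) both rest on the following bound for the negative terms.

\begin{Lemma}\label{lem:neg}
Assume \cd{L$'$} and put $\chi(y):=\Erw[(1\vee A_0)^\kappa\log(1+yB_0^-)]$. Then $\chi(y)\to0$ as $y\downarrow0$. If $Y\in\{W,\Rp\}$ has tail function $T$, then for all $s,t,x>0$,
\[
\Prob\Big[\sum_{n\ge0}X_n^-\1_{\{\Pi_{-n}\le s,\ \Pi_{-n-1}Y_{-n-1}>x\}}>t\Big]\le C\chi(s/t)\,T(x).
\]
\end{Lemma}

\begin{proof}
The first claim is dominated convergence. If the sum exceeds $t$, then the sum of $1\wedge(X_n^-/t)$ over the same indices is at least $1$. Apply Markov's inequality and \eqref{sum} with $h(r,b)=(1\wedge rb^-/t)\1_{\{r\le s\}}$, for which $\|h(\cdot,b)\|\le C\log(1+sb^-/t)$. Finally, $T(x/a)\le C(1\vee a)^\kappa T(x)$ by \eqref{super}, because $\omega(a)\ge ca^{-\kappa}$ for $a\ge1$.
\end{proof}

Assume now that \cd{L$'$} holds and that $R$ is unbounded above under some $\Prob_k$. Stopping at the first visit to $k$ shows that it is unbounded above under every $\Prob_j$. For $x\ge1$ let $\sigma=\inf\{n:\Pi_{-n}>x\}$. If $n<\sigma<\infty$, then $\Pi_{-n}\le x<\Pi_{-n-1}W_{-n-1}$. So Lemma \ref{lem:neg} provides an $M$, independent of $x$, such that
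\[
\Prob\Big[\sigma<\infty,\ \sum_{n<\sigma}X_n^-\le Mx\Big]\ge\big(1-C\chi(1/M)\big)\omega(x)\ge\frac{\omega(x)}2 .
\]
This event belongs to $\cG_\sigma$, and on it $R_{-\sigma}>M+1$ implies $R>x$. Hence
\[
\Prob[R>x]\ge\tfrac12\,\omega(x)\min_j\Prob_j[R>M+1]\ge cx^{-\kappa},
\]
and $K^+>0$.

\subsection*{The case of an infinite moment}

Assume \cd{L$'$} and $\Erw(B_0^+)^\kappa=\infty$. By \eqref{g} we have $g_{ji}(y)\le C(1+\log^+y)$, so $N_i^+$ is finite. Also $G(x)=O(x^{-\kappa})$, while $x^\kappa N_i^+(x)\to\infty$ by Fatou's lemma. Theorem \ref{thm:D1}(c), applied to $(A_n,B_n^+)$, gives
\[
\Prob[\Rp>x,\,\xi_0=i]\simeq N_i^+(x).
\]
In particular, the tail function $T$ of $\Rp$ satisfies $T\asymp N_i^+$ and $\omega=o(T)$. Since $R=\Rp-\sum_nX_n^-$, it remains to show that for every $\eps>0$,
\begin{equation}\label{cancel}
\Prob\Big[\Rp>x,\ \sum_nX_n^->2\eps x\Big]=o(T(x)).
\end{equation}

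Let $\tau$ be the first $n$ with $\sum_{k<n}X_k^+>x/2$. Then $\Prob[\tau<\infty]=T(x/2)$, and $X_{\tau-1}^-=0$ on $\{\tau<\infty\}$. Consider the event $\{\Rp>x,\ W\le x/M,\ \Rb_{-\tau}\le\eps M\}$. On it, $\sum_{n\ge\tau}X_n^-\le\eps x$, and every $n<\tau-1$ satisfies $\Pi_{-n}\le x/M$ and $\Pi_{-n-1}\Rp_{-n-1}>x/2$. By Lemma \ref{lem:neg} and doubling, the probability in \eqref{cancel} is therefore at most
\[
\omega(x/M)+CT(x)\big(F(\eps M)+\chi(1/(\eps M))\big).
\]
Divide by $T(x)$, let $x\to\infty$, and then let $M\to\infty$. \qed

\section{Proofs of the main results}

We return to the notation of Section \ref{sec:main} and mark discrete objects by ${}^\circ$ where confusion could arise.

First, \cd{C2} implies \cd{C3}. The positive martingale $\e^{-\kappa\zeta_t}v_{J_t}/v_{J_0}$ has mean one, and by the nonlattice condition it is not a.s.\ constant at $t=1$. So $\Erw\zeta_1>0$ by Jensen's inequality, and $\zeta_t\to\infty$ in probability. If the second part of \cd{C3} failed, bounded convergence would give $(\e^{t\sQ(\kappa)})_{jj}=\Erw_j[\e^{-\kappa\zeta_t};J_t=j]\to0$. This contradicts the Perron--Frobenius theorem. From now on we assume \cd{C1} and \cd{C3}.

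\subsection{Discretization}

By \cd{C3} we can fix $j_0\in\cS$, $t_0>0$, $\lambda>1$ and $\theta\ge2$ with
\begin{equation}\label{theta}
\Prob_{j_0}[\e^{-\zeta_{t_0}}>\lambda,\,J_{t_0}=j_0]\ge\lambda^{-\theta}.
\end{equation}
Under \cd{C2} we also take $\theta\ge2\kappa$.

Call a jump \emph{large} if it is a switch, or if $|\log a|>1$, or if $|b|>1$. Large jumps occur at a finite rate. Deleting them from $(U^{(j)},L^{(j)})$ leaves a L\'evy process with bounded jumps. Let $r\mapsto\check A_t^{(j)}r+\check B_t^{(j)}$ be the solution map of \eqref{SDE} for that process. Kunita's inequality \cite[Thm.~4.4.23]{App} and Gronwall's lemma give $\beta<\infty$ with
\begin{equation}\label{flow}
\Erw\Big[\sup_{s\le t}(\check A_s^{(j)})^\theta+|\check B_t^{(j)}|^\theta\Big]\le C\e^{\beta t}\qquad\text{for all }t\ge0,\ j\in\cS .
\end{equation}

Fix $q>\beta$ larger than the rate of large jumps in every regime. Add fictitious jumps, with $(a,b)=(1,0)$ and no switch, so that the total rate is $q$ in every regime. The resulting \emph{epochs} form a Poisson process of rate $q$. Let $\rho_{ij}$ be the intensity of the large and fictitious jumps from $i$ to $j$.

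Define a sequence $(\xi_n,A_n,B_n)$ with state space $\cS\times\{0,1\}$ through two alternating kinds of steps.
\begin{itemize}[leftmargin=.6cm,itemsep=2pt]
\item A \emph{jump step} leads from $(i,0)$ to $(j,1)$ with coefficients $(a,b)$, according to $\rho_{ij}/q$.
\item A \emph{flow step} leads from $(j,1)$ to $(j,0)$ with coefficients $(\check A_E^{(j)},\check B_E^{(j)})$, where $E$ is an independent exponential time with rate $q$.
\end{itemize}
The states $(j,0)$ and $(j,1)$ each have stationary probability $\pi_j/2$. By \eqref{flow}, the coefficients of a flow step have finite moments of order $\theta$.

\begin{Lemma}\label{lem:transfer}
The sequence satisfies \cd{D1} and \cd{D2}, and $\omega(x)\ge cx^{-\theta}$ for $x\ge1$. The process $(J,V)$ has a unique stationary law, namely
\begin{equation}\label{law}
\Prob[V_0\in\cdot\,,J_0=i]=2\,\Prob[R\in\cdot\,,\xi_0=(i,0)].
\end{equation}
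Moreover,
\begin{equation}\label{transfer}
g^\circ_{(j,1),(i,0)}=qg_{ji},\qquad G^\circ\asymp G,\qquad 2N^{\circ\pm}_{(i,0)}=N_i^\pm+O(G).
\end{equation}
Under \cd{C2}, condition \cd{D3} holds, and the eigenvectors can be chosen so that $u^\circ_{(i,0)}=u_i$, $v^\circ_{(j,1)}=v_j$ and $\mu^\circ=\mu/q$. Conditions \cd{M} and \cd{L} are then equivalent to \cd{M$'$} and \cd{L$'$}, respectively.
\end{Lemma}

\begin{proof}
We have $2q\,\Erw\log A_0=-\Erw\zeta_1$, so \cd{D1} follows from \cd{C1}, \cd{C3} and \eqref{flow}.

Read the \textsf{MAP} backwards from time $0$. The distance to the last epoch and the gaps between earlier epochs are independent exponential times with rate $q$. So the successive solution maps have the law of $(\xi_n,A_n,B_n)_{n\le0}$ given $\xi_0\in\cS\times\{0\}$, and we identify the two. In particular, the solution of \eqref{SDE} started from zero just before a remote past epoch converges a.s.\ as that epoch tends to $-\infty$. The limit is a shift-covariant functional of the past, hence a stationary solution, and it satisfies \eqref{law}. Two solutions differ by $\e^{-\zeta_t}(V_0-V_0')$, which tends to $0$ in probability. This gives uniqueness.

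By \eqref{theta} and stationarity, $\Prob[\e^{\zeta_{-lt_0}}>\lambda^l]\ge c\lambda^{-l\theta}$ for $l\ge1$. For some $\delta>0$, the multiplier of the flow between $-lt_0$ and the preceding epoch exceeds $\delta$ with conditional probability at least $1/2$. Hence $\omega(\delta\lambda^l)\ge c\lambda^{-l\theta}$. This proves the lower bound for $\omega$, and with it \cd{D2}.

The first identity in \eqref{transfer} is the compensation formula for the epochs. The second relation then follows from Lemma \ref{lem:super}. For the third, note that on $\{\xi_0=(j,1),|B_0|>1\}$ the pair $(A_0,B_0)$ is distributed according to $\nu_j/(2q)$. These steps contribute exactly $N_i^\pm/2$. On the remaining steps $B_0$ has a finite moment of order $\theta$, and $G^\circ(x/t)\le C(1\vee t)^\theta G^\circ(x)$ by \eqref{super}. So they contribute $O(G)$.

Now assume \cd{C2}. For $0\le w\le\kappa$ define the matrices
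\[
\mathsf F(w)=\Big(\frac1q\int a^w\dd\rho_{ij}\Big)_{i,j},\qquad \mathsf D(w)=\operatorname{diag}\Big(\frac{q}{q-\log\Erw(\check A_1^{(j)})^w}\Big)_j .
\]
Then $\sQ=q(\mathsf F-\mathsf D^{-1})$, and the matrix in \cd{D3} is $\left(\begin{smallmatrix}0&\mathsf F\\ \mathsf D&0\end{smallmatrix}\right)$ evaluated at $\kappa$. It has the positive left and right eigenvectors $(u,\mathsf D^{-1}u)$ and $(\mathsf D^{-1}v,v)$ for the eigenvalue $1$. Taking left derivatives at $\kappa$,
\[
\mu^\circ=u^\top(\mathsf F'+\mathsf D^{-1}\mathsf D'\mathsf D^{-1})v=\mu/q .
\]

Suppose the discrete sequence were lattice with span $d$. Then $\log\check A_t^{(j)}$ would lie a.s.\ in a fixed coset of $d\Z$ for almost every $t$, and so for all $t$ by right-continuity. Letting $t\downarrow0$ shows that this coset is $d\Z$. So the shifts of $(j,0)$ and $(j,1)$ would agree modulo $d$, and $(J,\zeta)$ would be lattice, contrary to \cd{C2}. Finally, flow steps do not affect \cd{M$'$} or \cd{L$'$}, because $\theta\ge2\kappa$.
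\end{proof}

\subsection{Barriers}

\begin{Lemma}\label{lem:barrier}
The stationary variable $V_0$ is bounded above if and only if there is an upper barrier. If $V_0$ is a.s.\ a function of $J_0$, then the model is degenerate.
\end{Lemma}

\begin{proof}
For any $z$ we have
\[
\dd(V_t-z_{J_t})=(V_{t-}-z_{J_{t-}})\,\dd U_t+\dd L^z_t .
\]
This gives the second claim. Put $\Theta_t:=\e^{\zeta_t}(V_t-z_{J_t})$. If one of $\Theta$ and $L^z$ has finite variation, then integration by parts and uniqueness for linear equations give $\dd L^z_t=\e^{-\zeta_t}\dd\Theta_t$. So $z$ is an upper barrier if and only if $\Theta$ is nonincreasing. In that case $V_t-z_{J_t}\le\e^{-\zeta_t}\Theta_0$. Letting $t\to\infty$ and using stationarity yields $V_0\le z_{J_0}$.

Conversely, suppose that the essential suprema $z_j$ of $V_0$ under $\Prob_j$ are finite. For $s<t$ write $V_t=\e^{\zeta_s-\zeta_t}V_s+B_{s,t}$. Given $J_s$, the variable $V_s$ is independent of $(J_t,\zeta_t-\zeta_s,B_{s,t})$ and has essential supremum $z_{J_s}$. As $V_t\le z_{J_t}$, it follows that $\e^{\zeta_s-\zeta_t}z_{J_s}+B_{s,t}\le z_{J_t}$ a.s. This is the inequality $\Theta_t\le\Theta_s$. By right-continuity, $\Theta$ is a.s.\ nonincreasing.
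\end{proof}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

Recall that $R$ is unbounded above from one state if and only if it is so from all states. Theorem \ref{thm:1} therefore follows from Theorem \ref{thm:D2} and Lemmas \ref{lem:transfer} and \ref{lem:barrier}, with $K^+$ equal to twice the discrete constant. In part (b) the error term $O(G)=O(x^{-\kappa})$ in \eqref{transfer} is negligible.

Under the assumptions of Theorem \ref{thm:2}(b), Lemma \ref{lem:super} and \eqref{transfer} give $N_i\asymp N$, $2N^\circ_{(i,0)}\sim N_i$ and $G^\circ=o(N^\circ)$. So the claim follows from Theorem \ref{thm:D1}(c).

For Theorem \ref{thm:2}(a), let $Z^*$ be the supremum in its statement. By Theorem \ref{thm:D1}(b) and Lemma \ref{lem:barrier}, it suffices to prove $\Prob[Z^*>x]\asymp\Psi(x)$. For a flow step, let $\Gamma_n$ be the maximum of $1$, $|B_n|$ and the supremum of the multipliers over all final segments of the step. For a jump step let $\Gamma_n=1$. Time reversal of L\'evy processes and \eqref{flow} give $\Erw\Gamma_0^\theta<\infty$. With $Z':=\sup_n\Pi_{-n}\Gamma_{-n}$ we have
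\[
W\le Z^*\le Z\vee Z'\qquad\text{and}\qquad Z\le Z^*\vee Z'.
\]
By \eqref{occ}, \eqref{super} and $\omega(s)\ge cs^{-\theta}$,
\begin{align*}
\Prob[Z'>x]&\le\omega(x)+C\sum_{l\ge0}\omega(x\e^{-l-1})\,\Prob[\Gamma_0>\e^l]\\
&\le C\omega(x)\Big(1+\sum_{l\ge0}\e^{\theta l}\,\Prob[\Gamma_0>\e^l]\Big)\le C\omega(x).
\end{align*}
Nondegeneracy gives $\Psi(t)>0$ for some $t$, so $\omega\le C\Psi$ by \eqref{super} and doubling. Conditioning on $\xi_0\in\cS\times\{0\}$ changes $\omega$ and $\Psi$ by bounded factors only. Hence $\Prob[Z^*>x]\asymp\Psi(x)$. \qed

\subsection{Proof of Corollary \ref{cor}}

By Lemmas \ref{lem:ren} and \ref{lem:transfer}, the continuous-time functions also satisfy
\begin{equation}\label{gcont}
g_{ji}(y)\le Cy^\kappa,\qquad g_{ji}(\e y)-g_{ji}(y)\le C,\qquad \lim_{y\downarrow0}\frac{g_{ji}(y)}{y^{\kappa}}=\frac{v_ju_i}{\kappa\mu}.
\end{equation}
In particular, $N$ is finite by \cd{C1}.

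\smallskip
(a) If $\int|b|^\kappa\dd\nu<\infty$, Theorem \ref{thm:1}(a) applies to both tails. The sum of the two limits is positive by Theorem \ref{thm:2}(a), since $\Prob[Z^*>x]\ge c\,\omega(x)\ge cx^{-\kappa}$. Otherwise $x^\kappa N_i(x)\to\infty$ by Fatou's lemma, while $G(x)=O(x^{-\kappa})$. So Theorem \ref{thm:2}(b) applies and the limit is infinite.

If $\Erw\zeta_1<\infty$, the law of large numbers gives $g_{ji}(y)\ge c\log y$ for large $y$. With \eqref{gcont}, $g_{ji}(y)$ is then comparable to $\log(1+y^\kappa)$ on $(0,\infty)$. This proves the two-sided estimate in both cases.

\smallskip
(b) Here $G(x)=o(x^{-\kappa})$. If $x^\kappa N_i(x)$ has a positive finite limit, then $G=o(N)$. If $x^\kappa\Prob_i[|V_0|>x]$ has such a limit, then by Theorem \ref{thm:D1}(a) and \eqref{transfer},
\[
cx^{-\kappa}\le\Psi(x)\le N^\circ(x)\le C(N(x)+G(x)),
\]
and again $G=o(N)$. In both cases Theorem \ref{thm:2}(b) gives the equivalence. If $\int|b|^\kappa\dd\nu<\infty$, then $x^\kappa N_i(x)\to0$ by dominated convergence.

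\smallskip
(c) Put $k_j(y)=y^{-\kappa}g_{ji}(y)$ and $k_j(0)=v_ju_i/(\kappa\mu)$. By \eqref{gcont}, $k_j$ is continuous at $0$, bounded away from zero on $[0,1]$, and at most $C(1\wedge y^{-\kappa/2})$. By Theorem \ref{thm:1}(b), $\Prob_i[V_0>x]$ is regularly varying with index $-\kappa$ if and only if
\[
\ell(x):=x^\kappa N_i^+(x)=\sum_j\int k_j(y/x)\,H_j(\dd y)
\]
is slowly varying. In that case $\pi_ix^\kappa\Prob_i[V_0>x]\sim\ell(x)$.

Suppose $H$ is slowly varying. Dyadic decomposition and Potter's bounds \cite[Thm.~1.5.6]{BGT} show that, for each $\delta>0$, the range $y>\delta x$ contributes $o(H(x))$ to $\ell(x)$. Also $H_j(x)-H_j(\delta x)=o(H(x))$. Letting $\delta\downarrow0$ gives $\ell(x)\sim\sum_jk_j(0)H_j(x)$, and this function is slowly varying.

Conversely, suppose $\ell$ is slowly varying, and let $x_n\to\infty$. Consider the measures on $[0,\infty)$ given by $m_{j,n}([0,t])=H_j(tx_n)/\ell(x_n)$. Since $H\le C\ell$, we have $\limsup_nm_{j,n}([0,t])\le C$ with $C$ independent of $t$. By Potter's bounds, also $m_{j,n}([0,t])\le Ct^{\kappa/4}$ for $t\ge1$ and large $n$. Along a subsequence, the $m_{j,n}$ converge vaguely to finite measures $m_j$.

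Each $k_j$ has at most countably many discontinuities, and the last bound controls the integrals at infinity. Hence, for all but countably many $t>0$,
\[
1=\lim_n\frac{\ell(tx_n)}{\ell(x_n)}=\sum_j\int k_j(y/t)\,m_j(\dd y).
\]
Letting $t\to\infty$ and $t\downarrow0$ gives
\[
\sum_jk_j(0)\,m_j([0,\infty))=1=\sum_jk_j(0)\,m_j(\{0\}).
\]
So the $m_j$ are concentrated at $0$ and do not all vanish, whence $H(2x_n)/H(x_n)\to1$ along the subsequence. As $(x_n)$ was arbitrary and $H$ is monotone, $H$ is slowly varying.

For $|V_0|$, use Theorem \ref{thm:2}(b) in place of Theorem \ref{thm:1}(b). \qed

\end{document}
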